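\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Bean's isoperimetric inequality in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
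\footnotetext[0]{2020 {\itshape Mathematics Subject Classification}.
Primary 11D75; Secondary 14D07, 14G22.
{\itshape Key words and phrases}.
discriminants, periods, degenerations, divisorial valuations.}

\begin{abstract}
Let $F$ be a nonsingular real form of degree $d$ in $n$ variables,
with discriminant $\Delta(F)$.
We prove that the volume of $\{|F|\le 1\}$ is at most
$C(n,d)\,|\Delta(F)|^{-1/d(d-1)^{n-1}}$ whenever $d>n$.
This extends Bean's inequality for binary forms
to any number of variables.
Both the exponent and the range of degrees are best possible.
\end{abstract}

\section{Introduction}

\begin{para}
Let $F$ be a form of degree $d$ in $n\ge2$ variables.
Its discriminant $\Delta(F)$ is an integral polynomial
of degree $n(d-1)^{n-1}$ in the coefficients.
Up to a nonzero rational factor it is the resultant
of the partial derivatives of $F$, and
\begin{equation}\label{weight}
\Delta(F\circ\gamma)=(\det\gamma)^{d(d-1)^{n-1}}\Delta(F)
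\end{equation}
for $\gamma\in\GL_n$ (see \cite[Chapter 13]{GKZ}).
For a real form we put
\[
V(F)=\vol\{x\in\bR^n;\ |F(x)|\le1\}.
\]
Then $V(F)\,|\Delta(F)|^{1/d(d-1)^{n-1}}$ is invariant under $\GL_n(\bR)$.
The question treated here is whether this invariant stays bounded
as $F$ degenerates.
\end{para}

\begin{para}
For $n=2$, the area $V(F)$ is the leading coefficient
in Mahler's asymptotic formula \cite{Mahler}
for the number of solutions of a Thue inequality.
Bean \cite{Bean} proved that
\[
V(F)\,|\Delta(F)|^{1/d(d-1)}\le 3B(\tfrac13,\tfrac13)
\]
for binary forms of degree $d\ge3$ with $\Delta(F)\ne0$.
Bean and Thunder \cite{BT} obtained an analogue for products of linear forms
in $n$ variables, and Thunder \cite{Thunder} studied
the corresponding volumes and Diophantine inequalities further.
For $n\ge3$ such products are singular,
so these results do not apply to any form with $\Delta(F)\ne0$.
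For nonsingular forms in three or more variables
the question appears not to have been answered in the literature.
\end{para}

\begin{para}
Our main result, Theorem \ref{main}, gives
\begin{equation}\label{intro}
V(F)\le C(n,d)\,|\Delta(F)|^{-1/d(d-1)^{n-1}}
\qquad\text{for all } d>n\ge2 ,
\end{equation}
together with a complex analogue
and a power saving near the boundary of the moduli space.
The exponent is forced by \eqref{weight}.
The condition $d>n$ cannot be weakened, because
$V(F)=\frac1n\int_{S^{n-1}}|F|^{-n/d}$ is infinite
for every indefinite form with $d\le n$.
We do not obtain an explicit constant.
One consequence is that the nonsingular integral forms with
$V(F)\ge\varepsilon$ fall into finitely many classes
(Corollary \ref{finite}).
\end{para}

\begin{para}
The volume $V(F)$ is controlled by a period of the cyclic cover $X_0^d=F$.
Through the canonical extension in several variables,
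\eqref{intro} reduces to a lower bound
for the order of vanishing of $\Delta$ along an arc of forms
(Theorem \ref{arc}).
This bound is expressed by the weight function of
Kontsevich--Soibelman \cite{KS}, Musta\c t\u a--Nicaise \cite{MN}
and Temkin \cite{Temkin}.
Lower bounds of a different kind, in terms of the singular locus
of the special fiber, are given by Poonen and Stoll \cite{PS}.

After a linear change of coordinates, the valuation that minimizes the weight
is centered on a subvariety which spans $\bP^{n-1}$.
We take $n$ generic points of this valuation as coordinate vertices
and filter the polynomial ring by the faces of the resulting simplex.
This bounds the resultant of any $n$ forms which are small at the valuation.
The link between resultants and large determinants
is due to DeMarco and Rumely \cite{DR}.
Filtering by flags goes back to Zaharjuta \cite{Zaharjuta}
and is used in a similar way by Abban and Zhuang \cite{AZ}.
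Our count sharpens the inequality which expresses
the K-semistability of projective space
in the criterion of Fujita \cite{Fujita} and Li \cite{Li}.

The partial derivatives of $F$ are larger at the minimizer than $F$ itself,
and for $d$ close to $n$ this loss exceeds the gain.
We therefore construct two more valuations,
lying near critical points of $F$ in one and in two variables,
and use different valuations on different parts of the filtration.
\end{para}

\begin{para}
Section \ref{prelim} collects facts on valuations.
The bound for the resultant is proved in Section \ref{charts},
and the auxiliary valuations are constructed in Section \ref{tubes}.
Section \ref{disc} combines the two for one-parameter degenerations.
In Section \ref{final} we pass to several parameters
and prove \eqref{intro}.
\end{para}

\subsection*{Notation}

\begin{para}
We fix $d>n\ge2$ and write $N=n-1$ and $e=d-1$, so that $e\ge n$.
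The homogeneous coordinates are $X_1,\dots,X_n$, and $x_i=X_i/X_n$.
A valuation is evaluated on a form $G$ through $G(x_1,\dots,x_N,1)$.
We put $\Omega=\sum_i(-1)^{i-1}X_i\,
dX_1\wedge\dots\wedge\widehat{dX_i}\wedge\dots\wedge dX_n$.
\end{para}

\begin{para}
The completed algebraic closure of $\bC((t))$ is denoted by $K$,
and the valuation of $K$ or of a complete extension by $\val$.
A bar denotes reduction.
The reduction of a nonzero element of arbitrary valuation
is taken after dividing by an element of $K$ of the same valuation.
\end{para}

\section{Preliminaries}\label{prelim}

\begin{para}\label{kahler}
Let $B\supset K$ be a complete algebraically closed field
with value group $\bQ$ and residue field $\kappa$,
and let $L/B$ be finitely generated.
A valuation $w$ of $L$ extending $\val$ is called \emph{divisorial}
if its residue field has the same transcendence degree over $\kappa$
as $L$ has over $B$.
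This property passes to intermediate fields and to finite extensions.

Let $u_1,\dots,u_r\in\cO_w$ lift a transcendence basis of the residue field.
The value group is divisible and the residue characteristic is zero,
so $w$ is unramified over the Gauss valuation of $B(u)$.
Hence the derivations $\partial/\partial u_i$ preserve $\cO_w$,
and the $du_i$ form a basis of the $\cO_w$-module generated by $d\cO_w$.
By declaring this basis orthonormal we extend $w$
to differential forms and their tensor powers.
This is the K\"ahler seminorm of \cite{Temkin}, written additively.
It is compatible with finite extensions.
Restricting $w$ to $B(g)$ shows that
$w(dg)=\max_{\gamma\in B}w(g-\gamma)$ for $g\in L\setminus B$.
\end{para}

\begin{defn}
For a divisorial valuation $v$ of $K(x_1,\dots,x_N)$ we put
$A(v)=v(dx_1\wedge\dots\wedge dx_N)$.
Suppose that $v(x_i)\ge0$ for all $i$.
The valuations $\omega_1\ge\dots\ge\omega_N\ge0$
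of the elementary divisors of $(\partial x_j/\partial u_k)$
are the \emph{depths} of $v$.
Their sum is $A(v)$, and we set $\omega_i=0$ for $i>N$.
The coordinates are \emph{adapted} if
$v(dx_k\wedge\dots\wedge dx_N)=\omega_k+\dots+\omega_N$ for all $k$.
This holds after a general change of coordinates in $\GL_N(\bC)$.
\end{defn}

\begin{lem}\label{triangular}
In adapted coordinates, choose $u_k\in K(x_k,\dots,x_N)$
and put $D_k=\partial/\partial u_k$.
Then $D_kx_j=0$ for $j>k$, $v(D_kx_k)=\omega_k$,
and $v(D_kx_j)\ge\omega_k$ for $j<k$.
\end{lem}
\begin{proof}
The element $x_j$ is algebraic over $K(u_j,\dots,u_N)$.
This gives the first assertion, and adaptedness then gives the second.
The form $dx_j\wedge dx_{k+1}\wedge\dots\wedge dx_N$
has valuation at least $\omega_k+\dots+\omega_N$.
Its coefficient at $du_k\wedge\dots\wedge du_N$ is
$D_kx_j\prod_{l>k}D_lx_l$, which gives the third.
\end{proof}

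\begin{para}\label{curves}
Let $E/B(y)$ be a finite extension, and fix finitely many $g\in E^\times$.
A divisorial valuation $\xi$ of $E$ restricts to the Gauss valuation
in a variable $Y=(y-y_0)/\epsilon$ with $\val\epsilon=\xi(dy)$.
We need three facts from the structure theory
of non-archimedean curves \cite[\S\S4--5]{BPR}.
\begin{itemize}
\item[(C1)]
Let $P$ be a place of the residue field of $\xi$.
Put $\pi=Y-Y(P)$ if $Y(P)$ is finite, and $\pi=1/Y$ otherwise.
For small rational $\eta>0$ there is a divisorial valuation $\xi_\eta$ with
$\xi_\eta(g)=\xi(g)+\eta\ord_P\bar g/\ord_P\pi$ for the given $g$.
It has $\xi_\eta(dy)=\xi(dy)+\eta$ in the first case
and $\xi_\eta(dy)=\xi(dy)-\eta$ in the second.
\item[(C2)]
For all but finitely many $P$, the residue class of $P$
is an open unit disc with a translate of $Y$ as coordinate.
On it each $g$ is a bounded power series with Gauss valuation $\xi(g)$,
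whose reduction is the Taylor series of $\bar g$ at $P$.
\item[(C3)]
The divisorial valuations retract onto the rational points
of a graph with finitely many edges.
The retraction preserves the numbers $\xi(g)$ and does not increase $\xi(dy)$.
On the graph these functions are piecewise affine over $\bQ$,
and $\xi(dy)$ tends to $\pm\infty$ along each unbounded edge.
\end{itemize}
In (C3) one can take the preimage of the tree in the $y$-line
spanned by $\infty$, the branch points,
and the images of the zeros and poles of the $g$ and of $y$.
Indeed, in residue characteristic zero
a finite cover splits over an open disc without branch points.
\end{para}

\begin{defn}
Let $\xi$ be as above, $c\in E$ and $s\in\bQ$.
Write $g\in B[x,y]$ as $\sum g_k(x-c)^k$.
The \emph{tube} $(\xi,c,s)$ is the valuation
$w(g)=\min_k(\xi(g_k)+ks)$ of $B(x,y)$.
Every divisorial valuation of $B(x,y)$ is a tube.
The center $c$ can be replaced by any algebraic $c'$ with $\xi(c-c')\ge s$.
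We have
\begin{equation}\label{tube}
w(dx\wedge dy)=s+\xi(dy),\qquad
w(dg)=\min\bigl\{\xi(dg_0),\ \min_{k\ge1}(\xi(g_k)+ks)\bigr\}.
\end{equation}
\end{defn}

\section{Charts and the resultant}\label{charts}

In this section $K'$ is a complete algebraically closed extension of $K$,
with valuation ring $\cO'$.
We equip $R_i=\cO'[[u_1,\dots,u_i]]$ with the Gauss valuation,
the infimum of the valuations of the coefficients.
It is additive on products.

\begin{defn}
A \emph{chart} in $\bP^i$ with depths $\omega_1\ge\dots\ge\omega_i\ge0$
is a vector $\psi\in R_i^{i+1}$ such that
\[
\partial\psi/\partial u_k=\epsilon_km_k,\qquad \val\epsilon_k=\omega_k,
\]
where $\epsilon_k\in K'$ and $\psi,m_1,\dots,m_i$ is a basis of $R_i^{i+1}$.
Its \emph{center} is $\psi(0)$.
It is \emph{transverse} to $p_1,\dots,p_i\in\cO'^{\,i+1}$ if,
for each $0\le j\le i$, the first $j+1$ of the vectors
$\psi(0),m_i(0),m_{i-1}(0),\dots$
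together with any $i-j$ of the $p_l$ form a basis of $\cO'^{\,i+1}$.
\end{defn}

\begin{para}\label{taylor}
Let $v$ be as in Lemma \ref{triangular}, and embed
$(K(x_1,\dots,x_N),v)$ in $K'$.
The Taylor homomorphism $g\mapsto\sum D^\alpha g\cdot u^\alpha/\alpha!$,
in new variables $u$, maps $\cO_v$ to $R_N$.
By Lemma \ref{triangular}, it sends $(x_1,\dots,x_N,1)$ to a chart $\psi$
with the same depths as $v$.
The center of $\psi$ is $(x_1,\dots,x_N,1)$,
its vector $m_1$ points along the $X_1$-axis,
and $\val G(\psi)\ge v(G)$ for every form $G$.
\end{para}

\begin{lem}\label{restrict}
Let $p_0,\dots,p_i$ be a basis of $\cO'^{\,i+1}$
with dual coordinates $Z_0,\dots,Z_i$.
Let $\psi$ be a chart transverse to $p_1,\dots,p_i$,
whose center has the same reduction as $p_0$.
Then $\val Z_0(\psi)=0$, and $\val Z_l(\psi)\le\omega_i$ for $l\ne0$.

Suppose moreover that $l\ne0$ and $\sigma=\val Z_l(\psi(0))>\omega_i$.
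Then $\{Z_l=0\}$ contains a chart $\psi'$ with depths
$\omega_1,\dots,\omega_{i-1}$, transverse to the remaining $p_j$,
such that $\val(\psi'(0)-\psi(0))\ge\sigma$
and $\val G(\psi')\ge\val G(\psi)$ for every form $G$.
\end{lem}
\begin{proof}
By transversality $Z_l(m_i)$ is a unit, and the first assertion follows.
In residue characteristic zero we have $\psi-\psi(0)\in\epsilon_iR_i^{i+1}$.
Thus $Z_l(\psi)/\epsilon_i$ lies in $R_i$.
Its constant term has valuation $\sigma-\omega_i>0$,
and its coefficient at $u_i$ is a unit.
So $Z_l(\psi)=0$ has a solution $u_i=h\in R_{i-1}$
with $\val h(0)\ge\sigma-\omega_i$.
Put $\psi'=\psi(u_1,\dots,u_{i-1},h)$. Then
\[
\partial\psi'/\partial u_k
=\epsilon_k\Bigl(m_k-\frac{Z_l(m_k)}{Z_l(m_i)}\,m_i\Bigr),
\]
so $\psi'$ has the stated depths and inherits transversality.
Substitution does not decrease the Gauss valuation.
\end{proof}

\begin{para}\label{lattice}
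Let $G_1,\dots,G_n$ be forms of degree $e$ over $K$ with $\Res(G)\ne0$.
Choose monomials $b_\beta$ forming a basis of $K[X]/(G_1,\dots,G_n)$.
The products $b_\beta G^\alpha$ form a basis of $K[X]$.
Let $\delta_k$ be the determinant of those of degree $k$
with respect to the monomials, and let $h_k=\binom{k+N}{N}$.
The next lemma is a version of the formula of DeMarco and Rumely \cite{DR}.
\end{para}

\begin{lem}\label{resultant}
We have
$\displaystyle\lim_{k\to\infty}\frac{e\val\delta_k}{k\,h_k}
=\frac{\val\Res(G)}{n\,e^N}$.
\end{lem}
\begin{proof}
Regard $\delta_k$ as a polynomial over $\bC$ in the coefficients of the $G_i$.
Its degree is $kh_k/e+O(k^N)$.
It is nonzero wherever $\Res$ and all $\delta_l$ with $l\le n(e-1)$ are nonzero.
So its irreducible factors other than $\Res$ belong to a fixed finite set,
and none of them vanishes at the given $G$.

At the generic point of such a factor, choose another monomial basis $b'$
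of the quotient ring.
The matrix expressing the $b_\beta G^\alpha$ in the $b'_\beta G^\alpha$
is block triangular with respect to $|\alpha|$.
It has one diagonal block for each of the $O(k^N)$ relevant $\alpha$,
and these blocks come from a fixed finite list.
Hence the factor occurs in $\delta_k$ with multiplicity $O(k^N)$.
Since $\Res$ has degree $ne^N$, it occurs with multiplicity
$kh_k/(ne^{N+1})+O(k^N)$.
\end{proof}

\begin{para}\label{data}
Assume $n\ge3$, and let $p_1,\dots,p_n$ be a basis of $\cO'^{\,n}$.
For each $j$ and each $\nu\in\{0,1,2\}$, suppose that we are given
a chart $\psi_{\nu,j}$ in $\bP^N$ with the following properties.
\begin{itemize}
\item It is transverse to the $p_l$ with $l\ne j$.
\item Its depths are $\omega_{\nu,1},\omega_{\nu,2},\omega_3,\dots,\omega_N$.
\item $\val G_i(\psi_{\nu,j})\ge-r_\nu$ for all $i$.
\item Its center is $p_j$ if $\nu\le1$,
and differs from $p_j$ by a vector of valuation $>\omega_3$ if $\nu=2$.
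\end{itemize}
Let $E_0,\dots,E_N$ be independent exponential random variables of mean $1$.
We put $T=\sum E_i$, $H=E_0+E_1+E_2$ and
\[
U_\nu=r_\nu T+e\Bigl(\tfrac12\omega_{\nu,1}E_1+\tfrac23\omega_{\nu,2}E_2
+\sum_{i\ge3}\tfrac{i}{i+1}\omega_iE_i\Bigr).
\]
\end{para}

\begin{prop}\label{count}
In the situation above, for every $\tau_0>0$,
\[
-e^{-N}\val\Res(G)\le
\bE[U_2;\,H\le\tau_0]+\bE[\min(U_0,U_1);\,H>\tau_0].
\]
\end{prop}
\begin{proof}
Let $M$ be the $\cO'$-lattice spanned by the $b_\beta G^\alpha$ of degree $k$.
Its elements have valuation at least $-r_\nu k/e-O(1)$ on $\psi_{\nu,j}$.
For a full flag of saturated sublattices of $\cO'[X]_k$,
the number $\val\delta_k$ is the sum of the valuations
of the graded pieces of $M$.
We construct such a flag.

Consider the forms of degree $k'$ on an $i$-dimensional face
of the simplex with vertices $p_j$.
Let $L_1,L_2,\dots$ run cyclically through its $i+1$ coordinates,
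and filter by divisibility by $L_1\cdots L_a$.
The $a$-th graded piece consists of the forms of degree $k'-a$
on the facet $L_{a+1}=0$.
On a chart with last depth $\omega_i$ at any vertex of the face,
Lemma \ref{restrict} gives
\[
\val(L_1\cdots L_a)\le\tfrac{i}{i+1}\,\omega_i\,a+O(1).
\]
Dividing by this product and restricting to the facet
therefore lowers our bound by at most this amount,
at every vertex of the facet.

We apply this step for $i=N,\dots,3$, with indices $a_N,\dots,a_3$.
The condition on the centers allows us to restrict
all three families of charts at each step.
We arrive at ternary forms of degree $k'=k-\sum_{i\ge3}a_i$.
For each of these graded pieces there are two ways to continue.
We can keep the coordinates and use the charts with $\nu=0,1$,
which are still centered at the vertices.
Or we can take the three centers of the charts with $\nu=2$ as new vertices,
by a change of coordinates in $\GL_3(\cO')$, and use those charts.
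Two more steps, with indices $a_2$ and $a_1$, give pieces of rank one.

Put $a_0=k'-a_1-a_2$ and $\lambda_i=a_i/k$.
Regard $U_\nu/T$ as a function of $\lambda=(E_i/T)$.
The corresponding graded piece of $M$ has valuation at least
\[
-\frac ke\cdot\frac{\min(U_0,U_1)}{T}(\lambda)-O(1)
\quad\text{or}\quad
-\frac ke\cdot\frac{U_2}{T}(\lambda)-O(1),
\]
according to the choice made.
For each ternary piece we make the choice with the better total.
The vector $(E_i/T)$ is uniform on the simplex,
so Lemma \ref{resultant} gives
\[
-\frac{\val\Res(G)}{ne^N}\le
\bE\min\Bigl\{\bE\Bigl[\frac{U_2}{T}\Bigm|\frac HT\Bigr],\
\bE\Bigl[\frac{\min(U_0,U_1)}{T}\Bigm|\frac HT\Bigr]\Bigr\}.
\]
The variable $T$ is independent of $(E_i/T)$ and has mean $n$.
Thus multiplying by $n$ amounts to inserting $T$ in the outer expectation.
Now bound the minimum by its first entry when $H\le\tau_0$,
and by its second entry otherwise.
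\end{proof}

\section{Construction of critical tubes}\label{tubes}

\begin{para}\label{setting}
Let $n\ge3$, let $F$ be a nonsingular form of degree $d$ over $K$,
and put $f=F(x_1,\dots,x_N,1)$.
Let $v$ be a divisorial valuation with $v(x_i)\ge0$ and $v(f)=0$,
with depths $\omega_i$ and adapted coordinates.
Throughout this section we assume that
\begin{equation}\label{optimal}
d\,(A(v')-A(v))\ge n\,v'(f)\qquad\text{for every divisorial }v'.
\end{equation}

Let $B$ be the completed algebraic closure of $K(x_3,\dots,x_N)$
with respect to $v$, and let $\kappa$ be its residue field.
Write $x=x_1$ and $y=x_2$, and extend $v$ to $B(x,y)$.
Differentials on $B(x,y)$ are taken relative to $B$.
A divisorial valuation $w$ of $B(x,y)$ restricts to one of
$K(x_1,\dots,x_N)$, and
\[
A(w)=A_B(w)+\omega_3+\dots+\omega_N,\qquad A_B(w)=w(dx\wedge dy).
\]
We put $\alpha_2(w)=\min(w(dx),w(dy))$ and $\alpha_1(w)=A_B(w)-\alpha_2(w)$.

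By Lemma \ref{triangular} and \ref{kahler}, there are $c_1,c_2\in B$,
algebraic over $K(x_3,\dots,x_N)$, with $v(x_i-c_i)\ge\omega_2$.
We fix $\rho\in\bQ$ with $\omega_3<\rho<\omega_2$ if $\omega_3<\omega_2$,
and put $\rho=\omega_3$ otherwise.
Let $\cB$ be the set of divisorial valuations $w$ of $B(x,y)$
with $w(x-c_1)\ge\rho$ and $w(y-c_2)\ge\rho$.
\end{para}

\begin{lem}\label{ball}
The depths of $w\in\cB$ are $\alpha_1(w),\alpha_2(w),\omega_3,\dots,\omega_N$.
Let $r\ge\omega_3$, and let $G$ be a form with $w(G)\ge0$
and $w(\partial_1G),w(\partial_2G)\ge-r$.
Then $w(\partial_iG)\ge-r$ for all $i$.
\end{lem}
\begin{proof}
For $k\ge3$ and $i\le2$, the element $D_kc_i=D_kx_i-D_k(x_i-c_i)$
has valuation at least $\omega_k$.
Complete $u_3,\dots,u_N$ to a system as in \ref{kahler} for $w$,
with dual derivations $D'_k$.
For $k\ge3$, these agree with $D_k$ on the algebraic closure of
$K(x_3,\dots,x_N)$.
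Hence $D'_kx_i=D_kc_i+D'_k(x_i-c_i)$ has valuation at least $\omega_k$.
So $\partial_1,\partial_2$ and the $D'_k/\epsilon_k$,
with $k\ge3$ and $\val\epsilon_k=\omega_k$,
form a basis of $\bigoplus_{i\le N}\cO_w\partial_i$.
Both assertions follow, using Euler's identity for $i=n$.
\end{proof}

\begin{prop}\label{three}
After a $\bC$-linear change of $x$ and $y$, there are a form $F'$
of degree $d$ over $K$ with $\val\Delta(F')\le\val\Delta(F)$,
valuations $w_0,w_1,w_2\in\cB$, and rational numbers $\ell,a,b\ge0$
with the following properties.
Put $\alpha_2=\rho+\ell+b$ and $\alpha_1=\alpha_2+a$.
\begin{itemize}
\item[\rm(1)]
$w_0$ and $w_1$ are tubes $(\xi,c,\alpha_1)$ and $(\xi,c,\alpha_1+a)$
with $\xi(dc)\ge\xi(dy)=\alpha_2$.
\item[\rm(2)]
$A_B(w_2)=2\alpha_1+2b$. If $\omega_2=\omega_3$, then $w_0=v$ and $w_2=w_1$.
\item[\rm(3)]
$\alpha_1+\alpha_2-\frac56\ell\le\omega_1+\omega_2$.
\item[\rm(4)]
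At $w_0$, $w_1$ and $w_2$, all partial derivatives of $F'$ have valuation
at least $\ell-\alpha_1$, $\ell-\alpha_2$ and $-\rho$ respectively.
\end{itemize}
\end{prop}

The proof occupies the rest of this section.

\begin{para}\label{first}
We first explain how $w_1$ is obtained.
Let $w_0=(\xi,c,\alpha_1)\in\cB$ be as in (1), and put $f'=F'(x_1,\dots,x_N,1)$.
Suppose that $w_0(f'-\gamma)\ge\ell$ for some $\gamma\in B$ with $\val\gamma\ge0$.
Suppose also that the reduction of $f'-\gamma$ has degree at least $2$
in $z=(x-c)/\epsilon_1$, where $\val\epsilon_1=\alpha_1$.

Then we can choose a root of $f'_x$ as the center $c$.
We have $w_0(f'_x)\ge\ell-\alpha_1$, and therefore
$w_1(f'_x)\ge\ell-\alpha_1+a=\ell-\alpha_2$.
At both tubes $f'_y+(dc/dy)f'_x$ has valuation at least $\ell-\alpha_2$,
and $\xi(dc/dy)\ge0$.
Lemma \ref{ball} now gives (4) for $w_0$ and $w_1$.
If $b=0$, we take $w_2=w_1$.
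If $a=0$, the hypothesis on the degree is not needed.

Suppose that $\omega_2=\omega_3$.
We take $F'=F$, $w_0=v$ and $\ell=b=\gamma=0$.
If $\bar f$ had degree at most $1$ in $z$, then for small $\eta$
the tube $v'=(\xi,c,\omega_1-\eta)$ would have
$v'(f)\ge-\eta$ and $A(v')=A(v)-\eta$.
This contradicts \eqref{optimal}, since $d>n$.
So the proposition holds in this case.
From now on we assume $\omega_2>\omega_3$.
\end{para}

\begin{defn}
Let $\cS=\{w\in\cB;\ w(f)\ge0\}$. For $w\in\cS$ we put
\[
\ell(w)=\min\{w(df),\ \alpha_2(w)-\rho\}\ge0,\qquad
\Theta(w)=\tfrac56\ell(w)-A_B(w).
\]
\end{defn}

\begin{lem}\label{max}
The pair $(\Theta,\ell)$ attains a lexicographic maximum on $\cS$.
\end{lem}
\begin{proof}
If $\ell(w)=0$, then $\Theta(w)\le-A_B(v)\le\Theta(v)$ by \eqref{optimal}.
Let $w=(\xi,c,s)\in\cS$.
Decrease $s$ until either $w(df)=0$
or the center can be chosen to be a root of $(x-c_1)f_x$.
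During this process $w$ stays in $\cS$.
By \eqref{tube}, $\ell$ decreases at rate at most $1$,
so $\Theta$ increases strictly.
Apart from $v$, it is therefore enough to consider
tubes whose center is one of these finitely many roots.

For each root $c$, write $f=\sum f_k(x-c)^k$ and apply (C3)
to the nonzero functions among
$f_k$, $df_0/dy$, $dc/dy$, $c-c_1$ and $y-c_2$.
If the retraction lowers $\xi(dy)$ by $\eta$, it lowers $A_B$ by $\eta$
and $\ell$ by at most $\eta$, and it preserves $\cS$.
So we may assume that $\xi$ lies on the graph.
Since $\ell\le A_B/2$, the condition $\Theta\ge\Theta(v)$
bounds $A_B=s+\xi(dy)$ from above.
Also $s\ge\rho$ and $\xi(dy)\ge\rho$.
We are left with piecewise affine functions over $\bQ$
on a compact rational polyhedral set.
The lexicographic maximum is attained at a rational point.
\end{proof}

\begin{para}
Let $w_0$ be a maximizer.
Put $\ell=\ell(w_0)$ and $\alpha_i=\alpha_i(w_0)$, which determines $a,b\ge0$.
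The inequality $\Theta(w_0)\ge\Theta(v)$ gives (3).
After a general linear change of $x$ and $y$,
we have $w_0=(\xi,c,\alpha_1)$ as in (1).
Choose $\gamma\in B$ and $\tau\in K$ such that
\[
g=(f-\gamma)/\tau\quad\text{satisfies}\quad w_0(g)=w_0(dg)=0 .
\]
Then $\val\gamma\ge0$ and $\val\tau\ge\ell$, with $\val\tau=\ell$ if $b>0$.
\end{para}

\begin{lem}\label{outward}
For sufficiently small $\eta>0$ there is no $w\in\cB$ with
\[
\alpha_2(w)\ge\rho+\ell,\qquad A_B(w)=A_B(w_0)-\eta,\qquad w(g)\ge-\eta .
\]
\end{lem}
\begin{proof}
If $\val\tau>0$, such a $w$ lies in $\cS$ and has $\ell(w)\ge\ell-\eta$.
Then $\Theta(w)>\Theta(w_0)$.
If $\val\tau=0$, then $\ell=0$, so $A(w)\le A(v)-\eta$ by (3).
Together with $w(f)\ge-\eta$ this contradicts \eqref{optimal}.
\end{proof}

\begin{para}\label{visible}
Let $m$ be the degree of $\bar g$ in $z$.
If $a+b>0$, Lemma \ref{outward} applied to $(\xi,c,\alpha_1-\eta)$
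shows that $m\ge2$.
By \ref{first}, the proposition holds with $F'=F$ when $b=0$.
We assume $b>0$ from now on,
and use the variable $Y=(y-y_0)/\epsilon_2$ of \ref{curves}.

Write $f-\gamma=\sum f_k(x-c)^k$.
Call $k$ \emph{visible} if, for some $s<\alpha_1$,
the minimum of $\xi(f_j)+js$ is attained at $j=k$.
The smallest visible index is $m$.
For visible $k$, let $h_k$ be $\partial_x^kf$ divided by
an element of $K$ of valuation $\xi(f_k)$.
Then $w_0(h_k)=0$, and $\bar h_k$ is a constant multiple of $\bar f_k$.
In particular it does not involve $z$.
For $1\le k<m$, let $h_k=\epsilon_1^k\partial_x^kf/\tau$
with $\epsilon_1\in K$, so that $\bar h_k=\partial_z^k\bar g$.

Let $W$ be the $\kappa$-span of $1$ and the $\bar h_k$ with $k$ visible.
It does not depend on the center.
For $s<\alpha_1$ and $\val\epsilon=s$, consider
the reduction of $f-\gamma$ at $(\xi,c,s)$
as a polynomial in $q=(x-c)/\epsilon$.
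By construction,
\begin{equation}\label{coeff}
\text{this polynomial has coefficients in $W$ and is divisible by $q^m$.}
\end{equation}
\end{para}

\begin{lem}\label{rational}
If $\dim W\le2$, the center $c$ can be chosen in $B(y)$.
\end{lem}
\begin{proof}
Let $\sigma$ be an automorphism of a finite Galois extension
of the completion of $B(y)$ which contains $c$.
Suppose that $s=\xi(\sigma c-c)<\alpha_1$.
The polynomial in \eqref{coeff} has the form $P_0(q)+\chi P_1(q)$,
with $P_i\in\kappa[q]$ and $\chi\in W$.
By conjugation, the reduction $q_\sigma\ne0$ of $(\sigma c-c)/\epsilon$
is also a multiple root of it.
Either $P_0$ and $P_1$ are linearly dependent,
or $q_\sigma$ is a root of their nonzero Wronskian.
In both cases $q_\sigma\in\kappa$.
Then $(\sigma^jc-c)/\epsilon$ reduces to $jq_\sigma\ne0$ for all $j\ge1$,
which is impossible because $\sigma$ has finite order.

So all conjugates of $c$ are centers of $w_0$.
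The same holds for their mean,
and for any element of $B(y)$ close enough to the mean.
\end{proof}

\begin{lem}\label{double}
Let $\cO$ be the local ring of $\kappa[Y]$ at $Y=0$,
and let $\chi\in\cO$ have order $2$.
Suppose that $0\ne G\in\cO[z]$ has a multiple root
$\zeta\in\kappa(Y)\setminus\cO$,
and that its Taylor coefficients at $\zeta$ lie in $\kappa+\kappa\chi$.
Then $G$ is a constant multiple of $\chi\,(z-\zeta)^2$.
\end{lem}
\begin{proof}
Nonzero elements of $\kappa+\kappa\chi$ have order $0$ or $2$.
Let $p$ be the order of the pole of $\zeta$.
By Gauss's lemma, $G=Y^{2p}(z-\zeta)^2G_1$ with $G_1\in\cO[z]$.
Looking at the leading coefficient,
we find that $p=1$ and that $G_1$ has a unit as leading coefficient.
If $j=\deg G_1\ge1$, the coefficient of $(z-\zeta)^{j+1}$ in $G$ is
$Y^2G_1^{(j-1)}(\zeta)/(j-1)!$, which has order $1$.
Hence $j=0$.
\end{proof}

\begin{para}\label{perturb}
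If $\dim W\le2$, we take $c\in B(y)$, so that $W\subset\kappa(Y)$.
For a residue class of the disc $\val Y\ge0$ we then write $c=c^++c^-$,
where $c^-$ is the sum of the principal parts of $c$ at its poles in that class.
Only finitely many functions $c^+$ arise in this way.

Choose a finitely generated subfield $\kappa_0\subset\kappa$
over which $\bar g$ and the $\bar h_k$ are defined.
We require this for the center $c$ and for every $c^+$ that is a center of $w_0$.
We also require $\kappa_0$ to contain the finite $Y$-coordinates
of the places excluded in (C2) for $c-c_1$, $dc/dy$ and the $f_k$.
Choose general $t_k\in\bC$, algebraically independent over $\kappa_0$, and put
\[
g'=g+\sum t_kh_k,\qquad f'=\gamma+\tau g'=f+\tau\sum t_kh_k .
\]
Then $f'$ is the dehomogenization of a form $F'$ of degree $d$ over $K$.
The discriminant $\Delta(F')$ is a polynomial in the $t_k$
with constant term $\Delta(F)$.
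Since the $t_k$ are general, $\val\Delta(F')\le\val\Delta(F)$.
The polynomial $\bar g'$ has degree $m$ in $z$,
so \ref{first} provides $w_1$.
It remains to construct $w_2$.

Let $\zeta$ be a root of $\partial_z\bar g'$.
Let $\Gamma$ be the smooth complete curve over $\kappa$ whose function field
is generated by $\zeta$ over the residue field of $\xi$ on $B(y,c)$.
We put
\[
u=\bar g'(\zeta),\qquad \varphi=du/dY .
\]
Because $\partial_z\bar g'(\zeta)=0$, differentiation with $Y$ held fixed gives
\begin{equation}\label{envelope}
\partial u/\partial t_k=\bar h_k(\zeta).
\end{equation}
\end{para}

\begin{lem}\label{pole}
The function $\varphi$ has a pole at every place of $\Gamma$ over $Y=\infty$.
In particular it is nonconstant, and $Y$ is finite at each of its zeros.
\end{lem}
\begin{proof}
Otherwise $u=O(Y)$ at such a place $P$.
The derivations $\partial/\partial t_k$ act coefficientwise
on Puiseux series in $1/Y$.
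By \eqref{envelope}, all $\bar h_k(\zeta)$ are $O(Y)$,
and hence so are all Taylor coefficients of $\bar g$ at $\zeta$.
Let $\tilde\zeta$ be an algebraic lift of $\zeta$,
and let $\xi_\eta$ be given by (C1) at a place over $P$.
The tube $w=(\xi_\eta,c+\epsilon_1\tilde\zeta,\alpha_1)$
has $w(g)\ge-\eta$ and $A_B(w)=A_B(w_0)-\eta$.

Choose $x_0\in B$ with $w_0(x-x_0)\ge\alpha_2$.
Then $w(x-x_0)$ and $w(y-y_0)$ are at least $\alpha_2-O(\eta)$.
Since $b>0$, it follows for small $\eta$
that $w\in\cB$ and $\alpha_2(w)>\rho+\ell$.
This contradicts Lemma \ref{outward}.
\end{proof}

\begin{lem}\label{good}
After possibly replacing $c$ by some $c^+$,
there is a zero $P$ of $\varphi$ such that
\begin{itemize}
\item[\rm(i)]
the residue class below $P$ is an open disc as in {\rm(C2)},
on which $c$ is a bounded power series,
\item[\rm(ii)] $\zeta(P)$ is finite, and
\item[\rm(iii)] $(\partial_z^k\bar g)(\zeta)$ is nonzero at $P$ for some $k\ge2$.
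\end{itemize}
\end{lem}
\begin{proof}
Suppose that $\varphi$ has a zero $P$ with $Y(P)$ transcendental over $\kappa_0$.
Then (i) holds by (C2).
The coefficients of $\bar g$ are regular at $P$
and the leading one is nonzero there, which gives (ii) and (iii).
We may therefore assume that there is no such zero.

\emph{Case 1: $W=\kappa$.}
Let $P$ be any zero of $\varphi$, and write $c=c^++c^-$ for its residue class.
Suppose that $s=\xi(c^-)<\alpha_1$, and let $\val\epsilon=s$.
Let $G$ be the reduction of $f-\gamma$ at $(\xi,c,s)$,
as a polynomial in $(x-c^+)/\epsilon$.
Since $c^+$ has no pole in the residue class,
the coefficients of $G$ are regular at $Y(P)$.
The reduction of $c^-/\epsilon$ has a pole at $Y(P)$,
and by \eqref{coeff} it is a multiple root of $G$.
But the leading coefficient of $G$ is a constant, a contradiction.
So $c^+$ is a center of $w_0$, and (i) holds for it.
The leading coefficient of $\bar g$ is a nonzero constant,
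which gives (ii) and (iii).

\emph{Case 2: $\chi=\bar h_j$ is nonconstant for some visible $j$.}
The root $\zeta$ does not depend on $t_j$.
Hence $\varphi=\varphi_0+t_j\,d\chi/dY$,
where $\varphi_0$ does not depend on $t_j$.
If $\varphi_0/(d\chi/dY)$ were nonconstant,
it would take the value $-t_j$ at a zero of the excluded kind.
So it is constant, and $u\in\kappa+\kappa\chi$.
By \eqref{envelope}, all $\bar h_k(\zeta)$ lie in $\kappa+\kappa\chi$.
Thus $W=\kappa+\kappa\chi\subset\kappa(Y)$ and
\[
\bar g(\zeta+q)=P_0(q)+\chi P_1(q),\qquad P_0,P_1\in\kappa[q].
\]
The coefficient of $q^{m-1}$ shows that $\zeta\in\kappa(Y)$.

Let $P$ be a zero of $\varphi$.
Since $\varphi$ is a nonzero multiple of $d\chi/dY$,
we can add a constant to $\chi$ so that it has order $\nu\ge2$ at $Y(P)$.
We take $P_0$ and $P_1$ for this choice of $\chi$.
The equation $\partial_z\bar g'(\zeta)=0$ gives
$P_0'(0)+\sum_{1\le k<m}t_kP_0^{(k+1)}(0)=0$.
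So $P_0$ does not have degree $1$,
and there is $q_0\in\kappa$ with $P_0'(q_0)=0$.

Put $\mu=0$ if $P_0$ is constant, and $\mu=\nu/2$ otherwise.
With $\xi_\eta$ given by (C1) at $P$, and a lift $\tilde\zeta$ of $\zeta+q_0$,
consider the tube
\[
w=(\xi_\eta,\ c+\epsilon_1\tilde\zeta,\ \alpha_1+\mu\eta).
\]
At $w$, the function $g$ differs from a constant
by an element of valuation at least $\nu\eta$.
As in Lemma \ref{pole}, we have $w\in\cB$
and $\alpha_2(w)\ge\alpha_2-O(\eta)$.
So for small $\eta$ we get $w\in\cS$ and
\[
\ell(w)\ge\ell+\nu\eta,\qquad
\Theta(w)\ge\Theta(w_0)+(\tfrac56\nu-1-\mu)\eta .
\]
By the choice of $w_0$, we must have $\frac56\nu<1+\mu$.
This forces $\nu=2$ and $\deg P_0\ge2$.
In particular (iii) holds.

Suppose that $\xi(c^-)<\alpha_1$, and define $G$ as in Case 1.
Lemma \ref{double} applies to $G$.
It shows that $m=2$ and that $\bar f_2$ is a multiple of $\chi$,
which contradicts $\deg P_0\ge2$.
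So $c^+$ is a center, and (i) holds for it.
If $\zeta$ now had a pole at $P$,
Lemma \ref{double} applied to $\bar g'-u$ would give the same contradiction.
This proves (ii).
\end{proof}

\begin{proof}[End of the proof of Proposition $\ref{three}$]
Take $P$ as in Lemma \ref{good},
and translate $Y$ and $z$ so that $Y(P)=\zeta(P)=0$.
By (i) we have $g'\in\cO_B[[z,Y]]$.
The curve $\partial_z\bar g'=0$ is the general member of the family
$\partial_z\bar g+\sum_{k<m}t_k\partial_z^{k+1}\bar g=0$.
By (iii) and Bertini's theorem it is smooth at the origin.
Hence $\cO_B[[z,Y]]=\cO_B[[g'_z,\pi]]$ for $\pi=z$ or $\pi=Y$.

The restriction of $g'_Y$ to $g'_z=0$ is a power series in $\pi$
whose reduction is $\varphi$.
This reduction is nonzero and vanishes at the origin.
By Weierstrass preparation, the series has a zero $\pi_0$ with $\val\pi_0>0$.
Therefore $g'_Y$ lies in the ideal $(g'_z,\pi-\pi_0)$.

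Let $w_2$ be the monomial valuation in these two coordinates with
$w_2(g'_z)=a+b$ and $w_2(\pi-\pi_0)=b$.
The coordinates are algebraic over $B(x,y)$, so $w_2$ is divisorial.
It lies in $\cB$ and has $w_2(f')\ge0$.
Their Jacobian with respect to $z,Y$ is a unit, so
\[
A_B(w_2)=\alpha_1+\alpha_2+a+2b=2\alpha_1+2b .
\]
Finally, $f'_x=\tau g'_z/\epsilon_1$ and
$f'_y=\tau g'_Y/\epsilon_2-(dc/dy)f'_x$, where $dc/dy\in\cO_B[[Y]]$.
Both have valuation at least $\ell+b-\alpha_2=-\rho$.
Lemma \ref{ball} completes the proof of (4).
\end{proof}

\section{Degeneration over a disc}\label{disc}

\begin{para}\label{cover}
For a nonsingular form $F$,
let $Y_F\subset\bP^n$ be the smooth hypersurface $X_0^d=F$.
The form $\Omega/X_0^n$ has order $d-1-n\ge0$ along $X_0=0$,
so it is holomorphic on $Y_F$.
We put
\[
\eta_F=\Delta(F)^{1/de^N}\,\Omega/X_0^n,\qquad
\theta_F=\eta_F^{\otimes d}=\Delta(F)^{1/e^N}\,\Omega^{\otimes d}/F^n .
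\]
Up to roots of unity, the pluricanonical form $\theta_F$ on $\bP^N$
is unchanged by scaling $F$,
and $\gamma^*\theta_F=\theta_{F\circ\gamma}$ by \eqref{weight}.
We say that a form $F$ over $K$ has \emph{good reduction} if some $F\circ\gamma$
with $\gamma\in\GL_n(K)$ has integral coefficients and unit discriminant.
\end{para}

\begin{thm}\label{arc}
Let $F$ be a nonsingular form of degree $d>n$ over $\bC((t))$.
Then $v(\theta_F)\ge0$ for every divisorial valuation $v$ of $\bP^N_K$.
The inequality is strict unless $F$ has good reduction.
\end{thm}
\begin{proof}
After a finite base change, $Y_F$ has a semistable model \cite{KKMS}.
A local generator of its relative canonical sheaf
is a wedge of forms $dg$ and $dg/g$ with $g$ regular.
It has nonnegative value at every divisorial valuation centered in its domain,
and value zero at the components of the special fiber.
Hence $v(\theta_F)$ attains its minimum at one of these components,
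as in \cite{KS}, \cite{MN}.
It suffices to treat this $v$.

Choose a basis of the linear forms which is orthonormal for $v$.
Then $v(x_i)=0$, and $1,\bar x_1,\dots,\bar x_N$
are linearly independent over $\bC$.
In particular $\omega_N=0$.
Make the coordinates adapted, and scale $F$ so that $v(f)=0$.
With $A=A(v)$ we have
\begin{equation}\label{value}
v(\theta_F)=e^{-N}\val\Delta(F)+dA ,
\end{equation}
and the minimality of $v$ is \eqref{optimal}.
If $A=0$, then $v$ is the Gauss valuation and $F$ is integral,
so the theorem is clear.
Assume $A>0$. Then $n\ge3$.
Choose $\rho$ in \ref{setting} with $e(\rho-\omega_3)\le A$,
and apply Proposition \ref{three}.

\emph{The charts.}
Embed $(B(x,y),w_1)$ and $(B(x,y),w_2)$ in one valued field over $B$,
using the same embedding if $w_2=w_1$.
By \ref{taylor} and Lemma \ref{ball} we obtain charts $\psi_1$ and $\psi_2$.
Their centers coincide, or differ by a vector of valuation
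at least $\rho>\omega_3$. Put
\[
\psi_0=\psi_1(0,u_2,\dots,u_N)+(\epsilon_1u_1,0,\dots,0).
\]
This chart has the depths of $w_0$ and the center of $\psi_1$.
For any form $G$ we have
$w_1(\partial_1^jG)\ge w_0(\partial_1^jG)\ge w_0(G)-j\alpha_1$,
and hence $\val G(\psi_0)\ge w_0(G)$.

The three centers reduce to a generic point
of the center $Z\subset\bP^N_{\bC}$ of $v$.
Indeed, if $\omega_2>\omega_3$, then $\rho>0$
and all valuations in $\cB$ have the same center.
Otherwise $w_1$ shrinks the tube $v$, which has $\omega_1>0$.
Take $n$ copies of the triple $(\psi_0,\psi_1,\psi_2)$ in a field $K'$,
with residue fields algebraically independent over $\bC$.
Let $p_j$ be the center of the $j$-th copy of $\psi_1$.
The variety $Z$ is irreducible and spans $\bP^N$.
So each $\bar p_j$ lies in no hyperplane defined over the other copies.
It follows that the $p_j$ form a basis and that all the charts are transverse.

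We are now in the situation of \ref{data}, with $G_i=\partial_iF'$ and
\[
\begin{array}{c|ccc}
\nu&r_\nu&\omega_{\nu,1}&\omega_{\nu,2}\\ \hline
0&\rho+b+a&\alpha_1&\alpha_2\\
1&\rho+b&\alpha_1+a&\alpha_2\\
2&\rho&\beta_1&\beta_2
\end{array}
\]
where $\beta_1\ge\beta_2$ and $\beta_1+\beta_2=2\alpha_1+2b$.

\emph{The estimate.}
We take $\tau_0=5/2$ and put
\begin{align*}
Q&=\Pr(E_1>\tau_0)=\exp(-5/2)=0.0820\ldots,\\
P&=\Pr(H\le\tau_0)=1-\tfrac{53}{8}Q=0.4561\ldots,\\
M&=\bE[H;\,H\le\tau_0]=3-\tfrac{443}{16}Q=0.7272\ldots.
\end{align*}
The event $E_1>\tau_0$ is contained in $H>\tau_0$.
So Proposition \ref{count} gives
\[
-e^{-N}\val\Delta(F')\le
\bE U_1+\bE[U_2-U_1;\,H\le\tau_0]+\bE[U_0-U_1;\,E_1>\tau_0].
\]
For the first term, Proposition \ref{three} (3) and $n\le e$ yield
\begin{align*}
\bE U_1
&=e\bigl(A(w_0)-\tfrac56\ell\bigr)+(n-\tfrac56e)(\rho+b)
-e\sum_{i\ge3}\frac{\omega_i}{i+1}\\
&\le eA+\tfrac16e(\rho-\omega_3)+(n-\tfrac56e)\,b .
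\end{align*}
Next, $\frac12\beta_1+\frac23\beta_2\le\frac7{12}(\beta_1+\beta_2)
=\frac76(\alpha_1+b)$, while
$\frac12(\alpha_1+a)+\frac23\alpha_2=\frac76\alpha_1-\frac16a$.
Therefore
\[
\bE[U_2-U_1;\,H\le\tau_0]\le
-b\bigl((n-3)P+M\bigr)+\tfrac1{18}eM(7b+a).
\]
Finally, $U_0-U_1=a(T-eE_1/2)$, so
\[
\bE[U_0-U_1;\,E_1>\tau_0]=aQ\bigl(n+\tfrac52-\tfrac74e\bigr).
\]
The total coefficients of $b$ and of $a$ are
\begin{align*}
n(1-P)-e\bigl(\tfrac56-\tfrac7{18}M\bigr)+3P-M&\le3P-M<\tfrac23,\\
\tfrac1{18}eM+Q\bigl(n+\tfrac52-\tfrac74e\bigr)&\le\tfrac52Q<\tfrac13 .
\end{align*}
Here we used $n\le e$,
$1-P<0.544<0.55<\frac56-\frac7{18}M$
and $\frac1{18}M<0.05<\frac34Q$.
Moreover $2b+a\le\alpha_1+\alpha_2-2\ell\le A$ by (3). Altogether
\[
-e^{-N}\val\Delta(F)\le-e^{-N}\val\Delta(F')
\le eA+\tfrac16A+\tfrac13A .
\]
By \eqref{value}, we conclude that $v(\theta_F)\ge A/2>0$.
\end{proof}

\begin{cor}\label{extension}
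Let $F_t$ be a family of nonsingular forms of degree $d>n$
over a punctured disc, meromorphic at $t=0$.
Assume that $\eta_{F_t}$ is single-valued
and that $H^N(Y_{F_t},\bC)$ has unipotent monodromy.
Then the class of $\eta_{F_t}$ is a holomorphic section
of the canonical extension of {\rm\cite{Deligne}}.
It vanishes at $t=0$ unless $F_t$ has good reduction,
in which case the monodromy is trivial.
\end{cor}
\begin{proof}
The assertions can be checked after a finite base change,
so we may take a semistable model.
By Theorem \ref{arc}, $\eta_{F_t}$ is a section of its relative canonical sheaf,
and is divisible by $t$ unless the reduction is good.
By Steenbrink \cite{Steenbrink}, the relative logarithmic de Rham cohomology
of the model is the canonical extension.
In the case of good reduction, we can approximate $\gamma$
by a matrix of Laurent polynomials in a root of $t$.
Then the family extends smoothly after a base change.
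Its monodromy is finite and unipotent, hence trivial.
\end{proof}

\section{Main result}\label{final}

\begin{para}
For a complex form $F$ we put
$V_{\bC}(F)=\vol\{x\in\bC^n;\ |F(x)|\le1\}$.
By an \emph{absolute invariant} we mean a function $J=I/\Delta^j$,
where $I$ is a homogeneous $\SL_n$-invariant polynomial
of the same degree as $\Delta^j$.
Taking $J=1$ in the following theorem gives \eqref{intro}.
\end{para}

\begin{thm}\label{main}
Let $d>n\ge2$, and let $J$ be an absolute invariant.
There are $C,\delta>0$, depending only on $n$, $d$ and $J$, such that
\[
V(F)\,|\Delta(F)|^{1/d(d-1)^{n-1}}\le C\,(1+|J(F)|)^{-\delta}
\]
for every real form $F$ of degree $d$ in $n$ variables with $\Delta(F)\ne0$.
The same inequality holds for complex forms,
with $V_{\bC}(F)^{1/2}$ in place of $V(F)$.
\end{thm}
\begin{proof}
Let $S$ be the finite \'etale cover of the space of nonsingular complex forms
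obtained by adjoining $\Delta^{1/de^N}$.
Choose a smooth compactification of $S$ with simple normal crossing boundary.
Near a boundary point, take algebraic coordinates $t_i$
in which the boundary is $t_1\cdots t_r=0$.
After extracting roots of $t_1,\dots,t_r$,
the local monodromies on $H^N(Y_F,\bC)$ are unipotent,
with commuting logarithms $N_1,\dots,N_r$.
In a flat frame we can write
\[
[\eta_F]=\exp\Bigl(\sum_{i\le r}\frac{\log t_i}{2\pi\sqrt{-1}}N_i\Bigr)\,
\widetilde\eta(t),
\]
where $\widetilde\eta$ is single-valued and holomorphic off the boundary.

Apply Corollary \ref{extension} to the coordinate discs transverse to $t_i=0$.
It shows that the negative Laurent coefficients of $\widetilde\eta$ vanish,
so $\widetilde\eta$ is holomorphic on the polydisc.
Let $\Sigma$ be the set of $i$ such that $N_i\ne0$
or $J$ has a pole along $t_i=0$.
For $i\in\Sigma$, a general transverse disc does not have good reduction.
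Hence $\widetilde\eta$ is divisible by $t_\Sigma=\prod_{i\in\Sigma}t_i$.
Only the logarithms of these variables occur in the formula above.
After shrinking the polydisc, on any sector with bounded arguments we get
\begin{equation}\label{bound}
[\eta_F]=O(|t_\Sigma|^{1/2})=O\bigl((1+|J|)^{-\delta}\bigr)
\end{equation}
for some $\delta>0$.
The same bound is trivial near interior points.
So $S$ is covered by finitely many semialgebraic sets,
each carrying a flat frame in which \eqref{bound} holds.

In polar coordinates, $V_{\bC}(F)\,|\Delta(F)|^{2/de^N}$
is a constant multiple of $|\int_{Y_F}\eta_F\wedge\overline{\eta_F}|$.
The cup product is flat, so \eqref{bound} proves the complex case.

For real $F$, consider the cycle
\[
\sigma_F:S^{n-1}\longrightarrow Y_F,\qquad x\longmapsto(F(x)^{1/d}:x),
\]
where the root has argument $0$ if $F(x)>0$ and $\pi/d$ if $F(x)<0$.
It depends continuously on $F$, so its homology class is flat
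along the real forms.
Let $V_+$ and $V_-$ be the volumes of the parts of $\{|F|\le1\}$
where $F>0$ and $F<0$. Then
\[
\Bigl|\int_{\sigma_F}\frac{\Omega}{X_0^n}\Bigr|
=n\,\bigl|V_++\exp(-\pi\sqrt{-1}\,n/d)\,V_-\bigr|
\ge n\cos\Bigl(\frac{\pi n}{2d}\Bigr)V(F),
\]
and the cosine is positive.
The preimage of the real forms meets each of our semialgebraic sets
in finitely many connected components.
On each component, $[\sigma_F]$ has constant coordinates in the flat frame.
The real case now follows from \eqref{bound}.
\end{proof}

\begin{cor}\label{finite}
Let $d>n\ge2$ and $\varepsilon>0$.
The nonsingular integral forms of degree $d$ in $n$ variables
with $V(F)\ge\varepsilon$ lie in finitely many $\GL_n(\bZ)$-orbits.
\end{cor}
\begin{proof}
Choose homogeneous generators $I_1,\dots,I_s$ of the ring of $\SL_n$-invariants,
with integral coefficients.
Apply Theorem \ref{main} to $J=I_i^{\deg\Delta}/\Delta^{\deg I_i}$.
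Since $|\Delta(F)|\ge1$, the integers $\Delta(F)$ and $I_i(F)$ are bounded.
Nonsingular forms of degree at least $3$ are stable
\cite[Proposition 4.2]{GIT}.
So $F$ lies in one of finitely many closed $\SL_n(\bC)$-orbits.
By \cite[Theorem 6.9]{BHC}, the integral points of a closed orbit
form finitely many $\SL_n(\bZ)$-orbits.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ}
H.~Abban and Z.~Zhuang,
\emph{K-stability of Fano varieties via admissible flags},
Forum Math. Pi \textbf{10} (2022), e15.

\bibitem{BPR}
M.~Baker, S.~Payne and J.~Rabinoff,
\emph{On the structure of non-Archimedean analytic curves},
Contemp. Math. \textbf{605} (2013), 93--121.

\bibitem{Bean}
M.~A. Bean,
\emph{An isoperimetric inequality for the area of plane regions
defined by binary forms},
Compositio Math. \textbf{92} (1994), 115--131.

\bibitem{BT}
M.~A. Bean and J.~L. Thunder,
\emph{Isoperimetric inequalities for volumes associated with decomposable forms},
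J. London Math. Soc. (2) \textbf{54} (1996), 39--49.

\bibitem{BHC}
A.~Borel and Harish-Chandra,
\emph{Arithmetic subgroups of algebraic groups},
Ann. of Math. (2) \textbf{75} (1962), 485--535.

\bibitem{Deligne}
P.~Deligne,
\emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers},
Lecture Notes in Math. 163, Springer, 1970.

\bibitem{DR}
L.~DeMarco and R.~Rumely,
\emph{Transfinite diameter and the resultant},
J. Reine Angew. Math. \textbf{611} (2007), 145--161.

\bibitem{Fujita}
K.~Fujita,
\emph{A valuative criterion for uniform K-stability of $\bQ$-Fano varieties},
J. Reine Angew. Math. \textbf{751} (2019), 309--338.

\bibitem{GKZ}
I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, 1994.

\bibitem{KKMS}
G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat,
\emph{Toroidal embeddings I},
Lecture Notes in Math. 339, Springer, 1973.

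\bibitem{KS}
M.~Kontsevich and Y.~Soibelman,
\emph{Affine structures and non-Archimedean analytic spaces},
The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006, 321--385.

\bibitem{Li}
C.~Li,
\emph{K-semistability is equivariant volume minimization},
Duke Math. J. \textbf{166} (2017), 3147--3218.

\bibitem{Mahler}
K.~Mahler,
\emph{Zur Approximation algebraischer Zahlen III},
Acta Math. \textbf{62} (1934), 91--166.

\bibitem{GIT}
D.~Mumford, J.~Fogarty and F.~Kirwan,
\emph{Geometric invariant theory}, third ed., Springer, 1994.

\bibitem{MN}
M.~Musta\c t\u a and J.~Nicaise,
\emph{Weight functions on non-Archimedean analytic spaces
and the Kontsevich--Soibelman skeleton},
Algebr. Geom. \textbf{2} (2015), 365--404.

\bibitem{PS}
B.~Poonen and M.~Stoll,
\emph{The valuation of the discriminant of a hypersurface},
arXiv:2510.14434.

\bibitem{Steenbrink}
J.~Steenbrink,
\emph{Limits of Hodge structures},
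Invent. Math. \textbf{31} (1976), 229--257.

\bibitem{Temkin}
M.~Temkin,
\emph{Metrization of differential pluriforms on Berkovich analytic spaces},
Nonarchimedean and tropical geometry, Simons Symposia, Springer, 2016, 195--285.

\bibitem{Thunder}
J.~L. Thunder,
\emph{Decomposable form inequalities},
Ann. of Math. (2) \textbf{153} (2001), 767--804.

\bibitem{Zaharjuta}
V.~P. Zaharjuta,
\emph{Transfinite diameter, \v Ceby\v sev constants,
and capacity for compacta in $\bC^n$},
Math. USSR-Sb. \textbf{25} (1975), 350--364.

\end{thebibliography}

\end{document}
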